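# Threshold rounding for 2-route cuts

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the *2-route multicut* problem we are given a graph with edge costs and $h$ pairs of terminals, and we must delete a cheapest set of edges so that no pair keeps two edge-disjoint paths. Barman and Chawla obtained an $O(\log^2 h)$ approximation by extending region growing to this setting. We give a short, self-contained proof of the stronger bound $O(\log h)$, which matches the integrality gap of their linear program. The algorithm partitions the graph once, as for ordinary multicut, and then makes threshold cuts in shortest-path trees. It uses one metric and no volumes or region growing. A single threshold cut gives an 8-approximation for the single-source problem. The $O(\log h)$ bound extends to node costs and node-disjoint paths.

## 1 Introduction

A multicut disconnects given pairs of vertices. If the aim is only to destroy the fault tolerance of a network, less is needed: a pair may stay connected, provided that it depends on a single link. This is the 2-route multicut problem, the cut counterpart of the multi-route flows of Kishimoto [9].

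Chekuri and Khanna [4] gave the first polylogarithmic approximation, with ratio $O(\log^2 n\log h)$ on $n$-vertex graphs. The main theorem of Barman and Chawla [2, Theorem 13] improves this to $O(\log^2 h)$, and they describe the changes needed for node costs and node-disjoint paths. Their relaxation assigns a different metric to each pair. They adapt the region growing of Garg, Vazirani and Yannakakis [7] to find balls whose boundary is cheap once one edge is excused. A ball for one pair may contain other pairs, so they prove a two-sided version of this lemma and recurse. Region growing and recursion each cost a logarithm, and the two multiply.

Two later proofs lower the ratio with heavier tools. Chuzhoy, Makarychev, Vijayaraghavan and Zhou [5] obtain $O(\log^{3/2}h)$ from the sparsest cut algorithm of Arora, Rao and Vazirani [1]. Guruganesh, Sanità and Swamy [8] obtain $O(\log h\log\log h)$ by carrying Seymour's refined region growing [10] over to many metrics. This is the best earlier bound that we know of.

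### Our results and techniques

We prove an $O(\log h)$ bound by an argument that needs only Menger's theorem and shortest paths. It has three steps.

1. Partition the graph into parts of small diameter. This is done once and costs $O(\log h)$ times the LP value.
2. In a part, fix a root and a shortest-path tree. Remove from the tree the vertices that have a short *pair* of disjoint paths from the root. Each remaining subtree keeps the edge to its parent and loses its other boundary edges. With a random threshold for "short", this costs only a constant times the LP value.
3. Take the root to be a median of the terminals. Each subtree then holds at most half of the pairs, and we repeat step 2 inside it.

The two logarithms now add instead of multiplying. The complete proof consists of Sections 2, 3 and 4.2. Table 1 lists the results. The multiway versions in [2] are multicut problems with at most quadratically many pairs, so they are covered too.

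| Problem | Barman and Chawla [2] | Later work | This paper |
|---|---|---|---|
| Single source, edge-disjoint | $O(\log h)$ | | $8$ |
| Multicut, edge-disjoint | $O(\log^2 h)$ | $O(\log h\log\log h)$ [8] | $O(\log h)$ |
| Multicut, node-disjoint | $O(\log^2 h)$ | $O(\log^{3/2}h)$ [5] | $O(\log h)$ |

Table 1: Approximation ratios for 2-route cuts with edge costs. The $O(\log h)$ bounds of this paper also hold with node costs.

Several ingredients are borrowed. Step 1 is the random partition of Călinescu, Karloff and Rabani [3]. The function that we threshold in step 2 is the one computed by Suurballe and Tarjan [11] in their algorithm for shortest pairs of disjoint paths. Splitting the tree into subtrees is their idea, and the inequality in Lemma 2 corresponds to their update rule. Recursing on at most half of the pairs follows [2], and the halving property of medians is folklore. Our contribution is to use the Suurballe–Tarjan function as a rounding rule and to combine it with these ingredients. We prove all of the lemmas here.

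## 2 Problem set-up

The input is an undirected graph $G=(V,E)$, possibly with parallel edges, costs $c_e\ge0$, and pairs $(s_1,t_1),\dots,(s_h,t_h)$ with $s_i\neq t_i$. An edge set $W$ *links* $u$ and $v$ if every cut separating them contains at least two edges of $W$. This relation is transitive. The goal is a cheapest $E'\subseteq E$ such that $E\setminus E'$ links no pair.

We use Menger's theorem for graphs and digraphs in two forms. Let $u\ne v$.

- There are two edge-disjoint (arc-disjoint) $u$–$v$ paths if and only if at least two edges (arcs) enter every set that contains $v$ but not $u$.
- If $v$ is not a neighbor of $u$, there are two internally disjoint $u$–$v$ paths if and only if $v$ is reachable from $u$ and stays so when any one other vertex is deleted.

### LP relaxation

Write $x(W)=\sum_{e\in W}x_e$. We use the covering relaxation

$$\min\ c\cdot x\qquad\text{s.t.}\qquad x(W)\ge1\ \text{ for every $W$ that links a pair},\qquad x\ge0. \tag{LP}$$

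It is dual to maximum 2-route flow, which is the viewpoint of [4]. It can be solved in polynomial time, since a minimum-cost flow of value two for each pair gives a separation oracle. Let $\tilde z$ be its value.

The relaxation (ED-LP) of [2] asks, for each $i$, for a vector $y^i\ge0$ with $y^i(E)\le1$ such that every $s_i$–$t_i$ path has $(x+y^i)$-length at least 1. Adding this constraint over two edge-disjoint paths shows that $x$ is feasible for (LP). So our guarantees hold against (ED-LP) as well.

For the multicut problem we want positive lengths. Delete all edges of cost zero. If now $\tilde z=0$, no pair is linked and we are done. Otherwise add $\tilde z/c(E)$ to each coordinate of an optimal solution. This gives a feasible $x>0$ with $c\cdot x=2\tilde z$.

### Notation

- $d$ is the shortest-path distance in $G$ under the lengths $x$. Distances, diameters and trees always refer to $G$ itself, regardless of which edges the algorithm has deleted.
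- $T[u,v]$ is the path between $u$ and $v$ in a tree $T$.
- $H_h=1+\frac12+\dots+\frac1h$, and $\lambda=1+\lfloor\log_2h\rfloor$.

## 3 Two randomized cuts

### 3.1 Partitioning into parts of small diameter

Fix at most $h$ vertices, called *centers*. Choose $\rho\in[0,1/40]$ uniformly, and independently put the centers in random order. Assign each vertex to the first center within distance $\rho$ of it. The vertices assigned to a center form a part, and the unassigned vertices form one more part. A set is *split* if it does not lie in a single part.

**Lemma 1** ([3]) *Every part that contains a center has diameter at most $1/20$. A set $S$ is split with probability at most $40H_h\operatorname{diam}(S)$.*

*Proof:* The first claim holds because no center is unassigned. Number the centers so that their distances $a_1\le a_2\le\cdots$ to $S$ are nondecreasing. Suppose $S$ is split, and let $j$ be the first center in the random order whose ball meets $S$. This ball does not contain $S$, so $a_j\le\rho<a_j+\operatorname{diam}(S)$. The balls of centers $1,\dots,j-1$ also meet $S$, so $j$ precedes all of them. For fixed $j$ these two events are independent, with probabilities at most $40\operatorname{diam}(S)$ and $1/j$. Sum over $j$. ■

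### 3.2 Threshold cuts in a shortest-path tree

Fix a root $r$ and a shortest-path tree $T$ of its component, directed away from $r$. Replace each edge $e=uv$ of the component by two opposite arcs, with *reduced lengths*

$$\ell(u,v)=x_e+d(r,u)-d(r,v)\ \ge 0 .$$

Tree arcs have reduced length zero, and $\ell(u,v)+\ell(v,u)=2x_e$. The reduced length of an $r$–$v$ path is its $x$-length minus $d(r,v)$.

Let $\phi(v)$ be the least total reduced length of two arc-disjoint paths from $r$ to $v$. We put $\phi(r)=0$, and $\phi(v)=\infty$ if there are no such paths. When $\phi(v)$ is finite, let $A_v$ be the arcs of two optimal paths and $W_v$ the underlying edges, with $A_r=\emptyset$. Two arcs entering the same set belong to different edges. Hence

$$W_v\text{ links $r$ and $v$,}\qquad x(W_v)\le\phi(v)+2d(r,v). \tag{1}$$

Given a threshold $\theta\ge0$, the *core* is $L=\{v:\phi(v)\le\theta\}$, and the *pieces* are the vertex sets of the components of $T-L$. Since $r\in L$, exactly one tree arc enters each piece. We call its edge the *stem* of the piece. Let $F(r,\theta)$ consist of the boundary edges of all pieces, other than their stems.

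**Lemma 2** *For each edge $e$, the set of $\theta$ with $e\in F(r,\theta)$ has measure at most $2x_e$.*

*Proof:* Let $K$ be a piece and $e=uv$ an edge other than its stem, with $v\in K$ and $u\notin K$. We show that

$$\theta<\phi(v)\le\theta+\ell(u,v). \tag{2}$$

This confines $\theta$ to an interval of length $\ell(u,v)$. The other orientation of $e$ gives an interval of length $\ell(v,u)$, and the lemma follows.

The first inequality holds because $v\notin L$. For the second, the path $T[u,v]$ leaves $K$, so it contains some $z\in L$. The arc set
$$D=T\cup A_z\cup\{(u,v)\}$$
has reduced length at most $\theta+\ell(u,v)$. It suffices to show that $D$ contains two arc-disjoint $r$–$v$ paths.

If it does not, then some set $X$ with $v\in X$ and $r\notin X$ is entered by at most one arc of $D$. Every component of the forest that $T$ induces on $X$ is entered by its own tree arc. So $X$ is connected in $T$, and the only arc of $D$ entering $X$ is a tree arc. As $(u,v)$ is not a tree arc, $u\in X$. Then $X$ contains $T[u,v]$, and in particular $z$. But then two arcs of $A_z$ enter $X$, a contradiction. ■

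## 4 2-route cuts

### 4.1 The single-source problem

Suppose all $s_i$ equal $s$, and let $x$ be optimal for (LP). Choose $\rho\in[0,1/4)$ and $\theta\in[0,1/2)$ uniformly. Delete $F(s,\theta)$ and the boundary of the ball of radius $\rho$ around $s$. Each of these two sets contains a given edge $e$ with probability at most $4x_e$.

A sink outside the ball is disconnected from $s$. A sink $t$ inside the ball is not in the core, for otherwise (1) gives $x(W_t)\le\theta+2\rho<1$. So $t$ lies in a piece, and only the stem of that piece remains on its boundary. The ball and the core each take at most $|V|$ values, so we can try all choices.

**Theorem 3** *The single-source edge-disjoint 2-route cut problem has a deterministic polynomial-time 8-approximation.*

### 4.2 The multicut problem

The algorithm is given in Figure 1.

---

**Input:** A graph $G$, pairs $(s_i,t_i)$, and a feasible solution $x>0$ of (LP).

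**Output:** A set of deleted edges such that the remaining edges link no pair.

---

Partition $V$ as in Lemma 1 with centers $s_1,\dots,s_h$. Delete the edges between different parts. Call CUT$(U)$ for each part $U$.

CUT$(U)$:

1. Let $R$ be the multiset of terminals of the pairs with both ends in $U$. If $R$ is empty, return.
2. Choose $r\in V$ minimizing $\sum_{t\in R}d(r,t)$, and a shortest-path tree $T$ rooted at $r$.
3. Choose $\theta\in[0,1/4)$ uniformly. Delete the edges of $F(r,\theta)$ that have both ends in $U$.
4. Call CUT$(U\cap K)$ for each piece $K$.

---

Figure 1: The algorithm for 2-route multicut.

**Lemma 4** *In step 2, we have $d(r,t)\le1/10$ for all $t\in R$, and each component of $T-r$ contains at most half of $R$.*

*Proof:* The set $U$ lies in a part containing a center, so it has diameter at most $1/20$. Comparing $r$ with any member of $R$ shows that the average distance from $r$ to $R$ is at most $1/20$. So some member of $R$ is within $1/20$ of $r$, and all are within $1/10$.

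Suppose the subtree of a child $r'$ of $r$ contains more than half of $R$. Replacing $r$ by $r'$ lowers the distance to each of those terminals by $d(r,r')>0$, and raises every other distance by at most that amount. This contradicts the choice of $r$. ■

Each piece lies in a component of $T-r$, so each recursive call has at most half as many pairs as its parent. Thus at most $\lambda$ levels of the recursion get past step 1. The sets $U$ on any one level are disjoint.

**Lemma 5** *For every outcome of the random choices, the remaining edges link no pair.*

*Proof:* Suppose two edge-disjoint paths between a pair $(s,t)$ survive. Their union $Z$ is a closed trail, and it lies in one part. Consider the deepest call whose set $U$ contains all vertices of $Z$. In this call $s,t\in R$.

If both $s$ and $t$ are in the core, then $W_s\cup W_t$ links them. By (1) and Lemma 4,
$$x(W_s\cup W_t)\le2\left(\theta+\tfrac15\right)<\tfrac9{10}, \tag{3}$$
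which violates (LP). So one of them lies in a piece $K$. By the choice of $U$, the trail $Z$ does not stay inside $K$, so it uses two boundary edges of $K$. One of these is not the stem, and it was deleted in step 3. This is a contradiction. ■

The partition deletes an edge $e$ with probability at most $40H_hx_e$. At most $\lambda$ executions of step 3 have both ends of $e$ in $U$, and by Lemma 2 each deletes $e$ with probability at most $8x_e$. The expected cost is therefore at most $(40H_h+8\lambda)\,c\cdot x$.

The randomness is easily removed. In step 3, try all of the at most $|V|$ possible cores and keep the cheapest. Its cost is at most $8\sum_{e\subseteq U}c_ex_e$, and the depth bound does not depend on $\theta$. In Lemma 1, try each of the polynomially many distinct radii, and fix the order one center at a time by conditional expectations. These are easy to compute. If no ball used so far meets $S$, then $S$ is split with probability equal to the fraction of the unused balls meeting $S$ that do not contain it, or zero if none meets it.

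**Theorem 6** *A deterministic polynomial-time algorithm finds an edge-disjoint 2-route multicut of cost at most $2(40H_h+8\lambda)\tilde z$. This is $O(\log h)$ times the optimum.*

## 5 Node costs and node-disjoint paths

We now treat the other three variants. All of them reduce to one problem: given a simple graph with vertex costs and nonadjacent pairs, delete a cheapest set of vertices so that no cycle contains a pair. A vertex that may not be deleted is given a cost exceeding the approximation ratio times the sum of the original costs.

For node-disjoint paths, subdivide every edge. With edge costs only the new vertices may be deleted, and with node costs only the original ones.

For edge-disjoint paths with node costs, subdivide every edge with an undeletable vertex. Then replace each original vertex by two nonadjacent twins with the same neighbors and cost, and let one twin of each terminal represent it. Two edge-disjoint paths lift to a cycle by using different twins in their interiors. Conversely, a cycle through a pair projects to two edge-disjoint walks. So deleting both twins of each vertex in a solution solves the new instance, at twice the cost. In the other direction, we delete each original vertex that has lost a twin.

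### 5.1 The two cuts

The relaxation has a variable $x_v\ge0$ for each vertex and requires $\sum_{v\in C}x_v\ge1$ for each cycle $C$ containing a pair. As before, we solve it and make $x$ positive at a factor of two. We then remove from $G$ all vertices with $x_v>1/(20\lambda)$, at cost at most $20\lambda\,c\cdot x$, and drop the pairs that lose a terminal.

Give each edge the length $x_{uv}=(x_u+x_v)/2$, which preserves the lengths of cycles. An edge set $W$ *node-links* $u$ and $v$ if it connects them, and still does so after any one other vertex is deleted. By Menger's theorem, $x(W)\ge1$ whenever $W$ node-links a pair.

Let $N_w$ consist of $w$ and its neighbors $u$ with $x_u\le x_w$. This set has diameter at most $2x_w$. A *node partition* applies Lemma 1 and deletes every $w$ for which $N_w$ is split. It deletes the heavier end of each edge between different parts. It deletes a given $w$ with probability at most $80H_hx_w$, and never if $x_w=0$.

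Define $T$ and $\ell$ from a root $r$ as in Section 3.2. Since $x>0$, each edge is the unique shortest path between its ends. So no edge joins a vertex to a proper ancestor other than its parent.

Put $\phi=0$ on $r$ and its children. For any other $v$, let $\phi(v)$ be the least reduced length of two internally disjoint paths from $r$ to $v$. Define $A_v$ and $W_v$ as before, using the single tree arc when $v$ is a child of $r$. Then (1) holds with "node-links" in place of "links".

**Lemma 7** *Let $uv$ be an edge, and let $z$ be a vertex of $T[u,v]$ other than its highest one. Then $\phi(v)\le\phi(z)+2x_{uv}$.*

*Proof:* We may assume that $\phi(z)$ is finite and that $v$ is neither $r$ nor a neighbor of $r$. Let $D=T\cup A_z\cup\{(u,v)\}$. By Menger's theorem, it suffices to show that no vertex $w\notin\{r,v\}$ meets all $r$–$v$ paths in $D$.

Such a $w$ lies on both $T[r,v]$ and $T[r,u]$, so it is a proper ancestor of $z$. Hence $A_z$ contains an $r$–$z$ path avoiding $w$. From $z$, descend in $T$ to $v$, or descend to $u$ and take the arc $(u,v)$. This reaches $v$ and avoids $w$, a contradiction. ■

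The core is again $L=\{v:\phi(v)\le\theta\}$. The *pieces* are now the components obtained from $T$ by removing the parent edge of every core vertex other than $r$. Each piece has exactly one core vertex, its top, and we call its other vertices *inner*. The set $\{r\}$ is a piece, and every other piece lies in a component of $T-r$.

**Lemma 8** *If an edge joins an inner vertex $v$ of a piece to a vertex $u$ outside that piece, then its heavier end $w$ satisfies $|\phi(w)-\theta|\le2x_w$.*

*Proof:* The path $T[u,v]$ contains a removed edge, whose lower end $z$ is in the core. Lemma 7, applied in both directions, gives $\phi(u),\phi(v)\le\theta+2x_{uv}$. Also $\phi(v)>\theta$.

The vertex $u$ is not the parent of $v$, so it is not an ancestor of $v$. Lemma 7 with $z=u$ then gives $\phi(u)\ge\phi(v)-2x_{uv}>\theta-2x_{uv}$. Thus both ends have $\phi$ within $2x_{uv}\le2x_w$ of $\theta$. ■

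### 5.2 The algorithm

Run the algorithm of Figure 1, starting with a node partition and using the new pieces. Call a vertex of $U$ *old* if it was in the core of an ancestor call. Replace step 3 by the following two steps.

- **3a.** Choose $\theta\in[0,1/4)$ uniformly, and delete every $w\in U$ with $|\phi(w)-\theta|\le2x_w$.
- **3b.** Compute a node partition of $G-r$ with centers $s_i\ne r$, treating old vertices as having length zero. Carry out only its deletions that lie in $U\cap L$.

Lemma 4 and the depth bound are unchanged. Each ancestor call contributes at most one old vertex, so a call that gets past step 1 has fewer than $\lambda$ of them.

**Lemma 9** *No surviving cycle contains a pair.*

*Proof:* Suppose a surviving cycle $C$ contains a pair $(s,t)$. Take the deepest call whose set $U$ contains $C$.

Suppose first that $C$ contains an inner vertex of a piece $K$. By Lemma 8 and step 3a, the neighbors on $C$ of every such vertex lie in $K$. Since $C$ stays connected when the top of $K$ is removed, $C$ lies inside $K$. This contradicts the choice of $U$, so $C$ lies in the core.

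Let $W=W_s\cup W_t$. As in (3), $x(W)<9/10$, and $W$ connects $s$ and $t$ after deleting any one vertex outside $\{r,s,t\}$. If $r\in\{s,t\}$, then $W$ node-links the pair, which is impossible.

Otherwise $C-r$ is connected and survives step 3b, so it lies in a single part of that partition. This part contains the center $s$. Hence $G-r$ has an $s$–$t$ path $P$ of length at most $1/20$ when old vertices count as zero. Restoring their lengths adds at most $\lambda\cdot\frac1{20\lambda}$, so $x(P)\le1/10$. Now $W\cup P$ node-links the pair and has length less than 1, a contradiction. ■

A vertex $w$ takes part in at most $\lambda$ executions of step 3a, and each deletes it with probability at most $16x_w$. Step 3b can delete $w$ only in the first call that has $w$ in both $U$ and the core, because afterwards $w$ is old. Including the initial deletions and the first partition, the expected cost is at most $(160H_h+36\lambda)\,c\cdot x$.

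To derandomize, note that the outcome of step 3a changes only at the values $\phi(w)\pm2x_w$. Choose the cheapest outcome, and treat the partitions as in Section 4.2.

**Theorem 10** *The 2-route multicut problem has a deterministic polynomial-time $O(\log h)$-approximation, for edge or node costs and for edge-disjoint or node-disjoint paths.*

## 6 Integrality gap

The standard example for feedback sets shows that Theorem 6 is tight for both (LP) and (ED-LP). There are arbitrarily large cubic graphs with $n$ vertices and girth $g=\Omega(\log n)$ [6]. Give every edge cost 1 and make its ends a pair, so that $h=3n/2$. A feasible solution leaves a forest, and therefore deletes more than $n/2$ edges.

Now set $x_e=1/(g-1)$ for all $e$, and let $y^i$ be the indicator of the $i$th edge. This is feasible for (ED-LP) and costs $3n/(2(g-1))$. The gap is thus at least $(g-1)/3=\Omega(\log h)$.

## 7 Open problems

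The proof of Lemma 2 uses the fact that a set entered by only one tree arc is connected in the tree. This fails when two arcs are allowed. Is there a substitute that gives an $O(\log h)$ approximation for 3-route multicut, or a constant for its single-source case? We also do not know the exact integrality gap of the single-source 2-route problem.
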